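\documentclass[12pt,a4paper]{amsart}
\usepackage{times}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cpct}{\mathcal{K}}
\newcommand{\Tplz}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Prim}{\operatorname{Prim}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
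\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Quantum polyhedra from quantum simplices]
{Quantum polyhedra from quantum simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deform the standard simplices together with all their face and degeneracy
maps. The quantum triangle is the Toeplitz algebra, and the degeneracies come
from the quantum dilogarithm. Gluing these pieces gives a functorial
deformation of every finite simplicial set, and in particular of every
triangulated compact manifold, into a type~I multipullback C*-algebra. The
deformation quantizes every cell of dimension at least two, and preserves
K-theory and the lattice of subcomplexes. For closed manifolds we classify the
resulting algebras up to Morita equivalence. We also show that all principal
bundles with compact Lie structure group and all Dirac operators survive the
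deformation.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation}

Hajac, Kaygun and Zieli\'nski \cite{HKZ} proposed to quantize a manifold by
cutting it into standard pieces, quantizing each piece, and putting the pieces
back together according to the classical pattern. They did so for
$\mathbb{P}^N(\C)$, with tensor powers of the Toeplitz algebra $\Tplz$ in place
of polydiscs, and proved that the lattice generated by the pieces is unchanged.
They expected the K-theory and the tautological bundle to remain non-trivial,
which was confirmed in~\cite{HNPSZ}, and they pointed to spectral triples on
glued spaces as a further goal.

This leaves a basic question: {\em which spaces can be quantized in this way?}
So far the answer has been a list of families. It includes closed surfaces
(see \cite{DW}), spheres and projective spaces \cite{BHMS,Gothe,HNPSZ,HS}, and
homogeneous spaces of compact Lie groups~\cite{NT}. The theory of quantum
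CW-complexes of D'Andrea, Hajac, Maszczyk and Zieli\'nski \cite{DHMZ} gives a
common framework for such examples, but not a procedure for quantizing a given
complex. The difficulty is in the attaching maps. A cell is easy to quantize,
but its attaching map must then become a $*$-homomorphism between two
noncommutative algebras. In the known examples this is arranged by hand or is
provided by a symmetry.

We solve the problem for all finite simplicial sets and all simplicial maps at
once. The idea is to let the homogeneous coordinates of a simplex be positive
operators satisfying
\[
x_jx_k=e^{i\hbar}x_kx_j,\qquad j<k.
\]
These relations keep their form when one coordinate is set to zero, and also
when two adjacent coordinates are replaced by their sum. The first operation is
a face and the second is a degeneracy. Once both are realized on the C*-level,
every simplicial gluing can be quantized.

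\subsection{Main result}

Write $|X|$ for the geometric realization of a simplicial set $X$, and $\Cpct$
for the algebra of compact operators on $\ell^2(\mathbb N)$.

\medskip
\noindent{\bf Theorem~\ref{main}.}
{\em There is a contravariant functor $X\mapsto\cC(X)$ from finite simplicial
sets to unital continuous fields of C*-algebras over $[0,1]$ whose fibers
$C(X_\hbar)$ have the following properties.
\begin{enumerate}
\item $C(X_0)=C(|X|)$, naturally in $X$. If $X$ is an ordered simplicial
complex, the field is a strict deformation quantization along a Poisson bracket
of maximal rank on every open simplex.
\item For each $\hbar$, pushouts become pullbacks and inclusions become
surjections. The kernels of the restriction maps form a lattice anti-isomorphic
to the lattice of simplicial subsets of~$X$.
\item For $\hbar>0$, attaching a simplex of dimension $n\geq2$ gives an
extension by $\Cpct$ if $n$ is even, and by $C_0(\R)\otimes\Cpct$ if $n$ is odd.
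Thus $C(X_\hbar)$ is of type~I, and its character space is the $1$-skeleton
of~$|X|$.
\item Every evaluation $\ev_\hbar:\cC(X)\to C(X_\hbar)$ is a KK-equivalence.
\end{enumerate}}
\medskip

Every compact smooth manifold is therefore quantized by gluing standard pieces.
Up to homotopy, so is every finite CW-complex, and every continuous map between
two of them. By (4), the group $K_*(C(X_\hbar))$ is naturally isomorphic to
$K^*(|X|)$, so it carries a ring structure respected by all quantized maps. For
two families of quantum projective spaces, the transfer of this ring structure
is a main application in~\cite{DHMZ}.

We then take up, in the same generality, the three other themes of~\cite{HKZ}.
The first is the dependence on the gluing. Two quantized closed manifolds of
dimension at least two are Morita equivalent exactly when their triangulations
are isomorphic by a map preserving the orientation of each triangle
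(Theorem~\ref{morita}). Next, every principal bundle with compact Lie structure
group over a polyhedron deforms to a quantum principal bundle
(Theorem~\ref{bundles}). Finally, every K-homology class of a quantum polyhedron
is represented by a finitely summable spectral triple (Theorem~\ref{dirac}).

Our tools are Rieffel's deformation by actions of $\R^d$ \cite{Rieffel} and the
quantum dilogarithm of Faddeev and Woronowicz \cite{Faddeev,Wor}. The passage
from a simplicial algebra to a functor on simplicial sets is modelled on
Sullivan's polynomial forms~\cite{Sullivan}.

\subsection{Notation and conventions}

A simplicial set is {\em finite} if it has finitely many non-degenerate
simplices. We write $\Delta[n]$ for the combinatorial $n$-simplex and
\[
\Delta^n:=\{[x_0:\ldots:x_n]\;|\;x_j\geq0,\ \text{not all zero}\}
\]
for its realization, the coordinates being defined up to a positive factor. An
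{\em ordered simplicial complex} is a simplicial subset of some $\Delta[N]$,
i.e., a finite simplicial complex with numbered vertices. We identify a
continuous field with its algebra of continuous sections. Throughout,
$\hbar\in[0,1]$.

\section{Preliminaries}

\subsection{Weyl calculus and Rieffel's deformation}

Let $J$ be a real skew-symmetric $d\times d$ matrix. An {\em $\hbar J$-system}
is a tuple $Y=(Y_j)$ of self-adjoint operators on a non-zero separable Hilbert
space which satisfy $[Y_j,Y_l]=i\hbar J_{jl}$ in the Weyl form
\[
e^{ik\cdot Y}e^{ik'\cdot Y}=e^{-i\hbar\, k\cdot Jk'/2}\,e^{i(k+k')\cdot Y},
\qquad k,k'\in\R^d.
\]
By the Stone--von Neumann theorem, every system is a direct integral of
irreducible ones. Up to equivalence, the irreducible systems are the translates
$Y+t$, $t\in\R^d$, of any one of them, and $Y+t$ is equivalent to $Y$ when $t$
is in the image of~$\hbar J$.

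The Weyl calculus $g\mapsto g(Y)$ sends $e^{ik\cdot y}$ to $e^{ik\cdot Y}$. It is
defined on the space $C_b^\infty(\R^d)$ of smooth functions that are bounded
along with all their derivatives. We need two standard properties
(see~\cite[Ch.~2]{Folland}).
\begin{itemize}
\item[(W1)] $\|g(Y)\|\leq C\|g\|_{C^r}$, where $C$ and $r$ do not depend on $Y$
or~$\hbar$.
\item[(W2)] If $(g_n)$ is bounded in $C^\infty_b(\R^d)$ and converges pointwise
to $g$, then $g_n(Y)\to g(Y)$ in the $*$-strong topology.
\end{itemize}

If $\R^d$ acts continuously on a C*-algebra $A$, Rieffel's deformation $A_\hbar$
is a completion of the space of smooth vectors of the action, equipped with the
Moyal product $\times_\hbar$ defined by $\hbar J$. We use the following results
of~\cite[Chs.~4, 5, 7--9]{Rieffel}.
\begin{itemize}
\item[(R1)] The assignment $A\mapsto A_\hbar$ is an exact functor for
equivariant $*$-homomorphisms. The action extends to $A_\hbar$, and deforming
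again by $-\hbar J$ gives back $A$. In particular, the closed invariant ideals
of $A$ and $A_\hbar$ correspond bijectively.
\item[(R2)] The algebras $A_\hbar$ form a continuous field with $A_0=A$,
generated by the smooth vectors viewed as constant sections. For commutative $A$
it is a strict deformation quantization:
\[
\lim_{\hbar\to0}\Big\|\frac{f\times_\hbar g-g\times_\hbar f}{i\hbar}
-\{f,g\}\Big\|_\hbar=0,\qquad
\{f,g\}:=\sum_{j,l}J_{jl}\,\partial_jf\,\partial_lg.
\]
\item[(R3)] Let $A=C(\Omega)$ and put $f_x(t):=f(t\cdot x)$. For any
$\hbar J$-system $Y$, the maps $f\mapsto f_x(Y)$, $x\in\Omega$, extend to a
jointly faithful family of representations of~$A_\hbar$.
\end{itemize}
For the regular system on $L^2(\R^d)$, property (R3) is the definition of the
norm. For other systems it follows from the Stone--von Neumann theorem and the
equality $f_x(Y+t)=f_{t\cdot x}(Y)$. A consequence of (R3) is that, if the action
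factors through a linear surjection $q:\R^d\to\R^{d'}$, we get the same
deformation from $\R^{d'}$ and $qJq^T$.

We call $f\in C(\Omega)$ {\em band-limited} if the Fourier transforms of all
$f_x$ are supported in one compact set. By convolution, such functions are dense
in the Fr\'echet space of smooth vectors. By (W1), they generate the field
in~(R2).

\subsection{The simplex as a standard piece}

Let $\R^{n+1}$ act on $\Delta^n$ by
\begin{equation}\label{action}
t\cdot[x_0:\ldots:x_n]:=[e^{t_0}x_0:\ldots:e^{t_n}x_n],
\qquad\text{and put}\qquad J_{jl}:=\sgn(l-j).
\end{equation}
The orbits are the open faces. From now on $J$ is always this matrix, and
$\hbar J$-systems are called {\em ordered systems}. We define the
{\em quantum $n$-simplex} and the ideal of its interior by
\[
Q_n^\hbar:=C(\Delta^n)_\hbar,\qquad
I_n^\hbar:=C_0(\Delta^n\setminus\partial\Delta^n)_\hbar,
\]
and write $\cQ_n$ and $\cI_n$ for the corresponding fields.

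On a face, the action factors through the coordinates of that face, and the
corresponding submatrix of $J$ is again of the form~\eqref{action}. Hence
restriction to $\{x_j=0\}$ defines $*$-homomorphisms
\[
d_j:Q_n^\hbar\longrightarrow Q_{n-1}^\hbar,\qquad
d_j:\cQ_n\longrightarrow\cQ_{n-1},
\]
which obey the simplicial identities for faces.

For a smooth vector $f$ and an ordered system $Y$, we write $f(Y):=f_b(Y)$, where
$b$ is the barycenter. Thus we quantize $f$ in the coordinates $y_j=\log x_j$.
For interior $x$ we have $f_x(Y)=f(Y+\log x)$, and $x\mapsto f_x(Y)$ is strongly
continuous by~(W2). It follows that, as $Y$ varies,
\begin{equation}\label{faithful}
\text{the representations $a\mapsto a(Y)$ of $Q_n^\hbar$ are jointly faithful.}
\end{equation}

\begin{lemma}\label{cell}
The bracket has rank $2\lfloor n/2\rfloor$ on the interior of $\Delta^n$. The
algebras $Q_0^\hbar$ and $Q_1^\hbar$ are undeformed. For $\hbar>0$ and $n\geq2$,
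the ideal $I_n^\hbar$ is isomorphic to $\Cpct$ if $n$ is even, and to
$C_0(\R)\otimes\Cpct$ if $n$ is odd. For all $n$ and $\hbar$, the evaluation
$\cI_n\to I_n^\hbar$ induces an isomorphism in K-theory.
\end{lemma}
\begin{proof}
The coordinates $z_j=y_j-y_{j-1}$ identify the interior with $\R^n$, and the
action with translations. We have $\{z_j,z_{j+1}\}=1$ and $\{z_j,z_l\}=0$ for
$|j-l|\geq2$. This form is non-degenerate for even $n$. For odd $n$, its kernel
is spanned by
\begin{equation}\label{casimir}
z_1+z_3+\cdots+z_n=-\sum_j(-1)^jy_j.
\end{equation}
Put $k=\lfloor n/2\rfloor$. In linear Darboux coordinates, $\cI_n$ is the field
of the Weyl quantization of $\R^{2k}$, tensored with $C_0(\R)$ if $n$ is odd.
The Weyl field has fiber $C_0(\R^{2k})$ at $0$, and over $(0,1]$ it is trivial
with fiber the compact operators on $L^2(\R^k)$. The kernel of $\ev_0$ is a cone,
so $\ev_0$ is invertible in K-theory. For $\hbar>0$, the map
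$(\ev_\hbar)_*(\ev_0)_*^{-1}$ is the analytic index, which takes the Bott
element to a generator (\cite{ENN}, \cite[Sect.~II.5]{Connes}).
\end{proof}

\section{The multipullback C*-algebra of a simplicial set}

The classical degeneracy
\[
s^j:\Delta^{n+1}\longrightarrow\Delta^n,\qquad
[x_0:\ldots:x_{n+1}]\longmapsto[x_0:\ldots:x_j+x_{j+1}:\ldots:x_{n+1}],
\]
is not equivariant for $n\geq1$, so (R1) does not quantize it. In logarithmic
coordinates, it replaces the pair $(y_j,y_{j+1})$ by $y_j+\ell(y_{j+1}-y_j)$,
where
\[
\ell(z):=\log(1+e^z).
\]
We correct this formula by means of the quantum logarithm and the quantum
dilogarithm \cite{Faddeev,FG}, written as
\begin{gather*}
\varphi(z):=\int_\R\ell(z+\hbar v)\mu(v)\,dv,\qquad
\mu(v):=\frac{\pi}{2\cosh^2(\pi v)},\\
F(z):=\int_0^z\varphi(w)\,dw,\qquad \Phi:=e^{iF/\hbar}\quad(\hbar>0).
\end{gather*}
Here $\mu$ is an even probability density. The functions $\ell$, $\varphi$, $F$
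and $\Phi$ are holomorphic for $|\Im z|<\pi$, and $|\Phi|=1$ on~$\R$. Moreover,
\begin{equation}\label{average}
\int_{-1/2}^{1/2}\varphi(w+i\hbar v)\,dv=\ell(w),\qquad |\Im w|\leq\hbar/2.
\end{equation}
Indeed, the Fourier transform of $\ell''$ is a multiple of $\xi/\sinh(\pi\xi)$.
Averaging against $\mu$ multiplies it by $(\hbar\xi/2)/\sinh(\hbar\xi/2)$, and
averaging over the vertical segment multiplies it by the reciprocal. So on $\R$
both sides of \eqref{average} have the same second derivative, and both vanish
at~$-\infty$.

The next lemma is a form of a theorem of Woronowicz~\cite{Wor}. We include a
proof because we need the exact domains.

\begin{lemma}\label{sum}
Let $\hbar>0$, let $(Y_0,Y_1)$ be an ordered system, and put $Z:=Y_1-Y_0$. Then
\[
\exp\big(\Phi(Z)Y_0\Phi(Z)^*\big)=e^{Y_0}+e^{Y_1},
\]
where the sum is defined on the intersection of the two domains.
\end{lemma}
\begin{proof}
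We may assume that the operators act on a space of vector-valued $L^2$-functions
on $\R$, with $Z$ the multiplication by $z$ and $Y_0=i\hbar\,d/dz$. Then
$Y_1=GY_0G^*$, where $G(z)=e^{iz^2/2\hbar}$.

Let $U$ be one of the functions $1$, $G$, $\Phi$. By the Paley--Wiener theorem,
the domain of $Ue^{Y_0}U^*$ consists of the boundary values on $\R$ of functions
$\psi$ that are holomorphic for $0<\Im z<\hbar$ and satisfy
\[
\sup_{0<y<\hbar}\int_\R\|\psi(x+iy)\|^2\,|U(x+iy)|^{-2}\,dx<\infty.
\]
On this domain,
\[
(Ue^{Y_0}U^*\psi)(x)=\frac{U(x)}{U(x+i\hbar)}\,\psi(x+i\hbar).
\]
We have $|G(x+iy)|^{-1}=e^{xy/\hbar}$. Since $\Re\varphi(x+iy)-\max(0,x)$ is
bounded on the strip, $\Im F(x+iy)=y\max(0,x)+O(1)$. Thus $|\Phi|^{-1}$ is
comparable to $\max(1,|G|^{-1})$, and the domain for $U=\Phi$ is the intersection
of the other two. Finally, \eqref{average} gives
\[
\frac{\Phi(x)}{\Phi(x+i\hbar)}=\exp\int_0^1\varphi(x+i\hbar v)\,dv
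=1+e^{x+i\hbar/2}=1+\frac{G(x)}{G(x+i\hbar)}.\qedhere
\]
\end{proof}

Now let $\hbar>0$, let $Y=(Y_0,\ldots,Y_{n+1})$ be an ordered system, and put
$Z=Y_{j+1}-Y_j$. By the form of $J$, the operator $Z$ commutes with all $Y_l$
such that $l\neq j,j+1$. Hence
\[
s^jY:=\big(Y_0,\ldots,Y_{j-1},\,\Phi(Z)Y_j\Phi(Z)^*,\,Y_{j+2},\ldots,Y_{n+1}\big)
\]
is the conjugate by $\Phi(Z)$ of the system $Y'$ obtained by omitting $Y_{j+1}$.
In particular, it is an ordered system. The key point is that substituting
$s^jY$ is compatible with the boundary of the simplex.

\begin{lemma}\label{degeneracy}
For $\hbar>0$ and $0\leq j\leq n$, there is a unique unital $*$-homomorphism
$s_j:Q_n^\hbar\to Q_{n+1}^\hbar$ such that
\begin{equation}\label{sj}
(s_ja)(Y)=a(s^jY)
\end{equation}
for all ordered systems $Y$. Together with $f\mapsto f\circ s^j$ at $\hbar=0$,
these maps define a morphism of fields $s_j:\cQ_n\to\cQ_{n+1}$.
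\end{lemma}
\begin{proof}
We first compute the symbol of $f(s^jY)$. Conjugation by $e^{ik\cdot Y'}$ sends
$Z$ to $Z-\hbar k_j$. Hence
\[
e^{ik\cdot s^jY}=e^{ik\cdot Y'/2}\,
\Phi\big(Z+\tfrac{\hbar k_j}2\big)\Phi\big(Z-\tfrac{\hbar k_j}2\big)^*\,
e^{ik\cdot Y'/2}.
\]
For $g\in C_b^\infty(\R)$, the operator $e^{ik\cdot Y'/2}g(Z)e^{ik\cdot Y'/2}$ has
Weyl symbol $e^{ik\cdot y'}g(z)$, where $z=y_{j+1}-y_j$. Therefore
$e^{ik\cdot s^jY}$ has the symbol
\begin{equation}\label{symbol}
e^{ik\cdot s^jy}\,e^{ik_j\theta(z,k_j)},\qquad
\theta(z,\lambda):=\int_{-1/2}^{1/2}\varphi(z+\hbar\lambda v)\,dv-\ell(z).
\end{equation}
The function $\theta$ and all its derivatives in $(z,\lambda)$ are continuous in
$(\hbar,z,\lambda)$ and vanish at $\hbar=0$. By dominated convergence, they tend
to zero as $z\to-\infty$, uniformly for $\hbar\in[0,1]$ and bounded $\lambda$.
The same is true as $z\to+\infty$, because $\ell(z)=z+\ell(-z)$ makes $\theta$
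even in~$z$.

Let $f\in C(\Delta^n)$ be band-limited. Choose $\chi\in C_c^\infty(\R)$ equal to
$1$ near the projection of its Fourier support to the $j$th axis, and define
$\kappa_z$ by
\[
\int_\R\kappa_z(u)e^{i\lambda u}\,du
=\chi(\lambda)\big(e^{i\lambda\theta(z,\lambda)}-1\big).
\]
The kernel $\kappa$ and all its derivatives in $z$ have the following property:
\begin{equation}\label{kernel}
\big(z\mapsto\kappa_z\big)\in C_0(\R,L^1(\R))\quad\text{and}\quad
\int_\R\kappa_z(u)\,du=0.
\end{equation}
As elements of $C_0(\R,L^1(\R))$, they depend continuously on $\hbar$ and vanish
at $\hbar=0$. Let $e_j$ be the $j$th basis vector of $\R^{n+1}$, and put
\begin{equation}\label{formula}
(s_jf)(x):=f(s^jx)+\int_\R\kappa_{z(x)}(u)\,f\big((ue_j)\cdot s^jx\big)\,du,
\qquad z(x):=\log\frac{x_{j+1}}{x_j},
\end{equation}
for $x$ in the interior of $\Delta^{n+1}$. Then $(s_jf)(Y)=f(s^jY)$. Indeed, this
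follows from \eqref{symbol} by Fourier inversion when $f$ is replaced by the
Schwartz function $f(y)\eta(\varepsilon y)$, where $\eta(0)=1$,
$\hat\eta\in C_c^\infty$, and $\varepsilon$ is small. We then let
$\varepsilon\to0$ and use~(W2).

Next, we show that \eqref{formula} extends to a smooth vector in
$C(\Delta^{n+1})$. Consider the integral for any continuous $f$ and any kernel
satisfying~\eqref{kernel}. We claim that it extends continuously by the same
formula where $x_jx_{j+1}\neq0$, and by zero where $x_jx_{j+1}=0$. At a point
where exactly one of $x_j$, $x_{j+1}$ vanishes, this holds because
$|z(x)|\to\infty$. At a point where both vanish, we write the integral as
\[
\int_\R\kappa_{z(x)}(u)\,\big(f((ue_j)\cdot s^jx)-f(s^jx)\big)\,du.
\]
The limit of $s^jx$ is fixed by $\R e_j$, so the bounded second factor tends to
zero locally uniformly in $u$. As $\{\kappa_z\}_{z\in\R}$ is relatively compact
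in $L^1(\R)$, the claim follows.

Any derivative of \eqref{formula} in the variables $y$ is a finite sum of
integrals of this kind and of terms $c(z)\,(\partial^\beta f)\circ s^j$. Here $c$
is a polynomial in $\ell',\ell'',\ldots$, so it has limits at $\pm\infty$. It is
constant unless $\beta_j\geq1$, and in that case $\partial^\beta f$ vanishes on
the $j$th face of $\Delta^n$. So these terms also extend continuously, and
$s_jf$ is a smooth vector.

By \eqref{faithful}, the map $s_j$ is contractive, and its continuous extension
is the unique $*$-homomorphism satisfying~\eqref{sj}. The above description of
the derivatives also shows that $\hbar\mapsto s_jf$ is a continuous map from
$[0,1]$ to the Fr\'echet space of smooth vectors, with value $f\circ s^j$ at~$0$.
By (W1) and (R2), it is a continuous section. Since band-limited functions
generate $\cQ_n$, the last assertion follows.
\end{proof}

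\begin{prop}\label{simplicial}
The maps $d_j$ and $s_j$ make $Q^\hbar_\bullet$ and $\cQ_\bullet$ simplicial
C*-algebras.
\end{prop}
\begin{proof}
It suffices to work in a fiber with $\hbar>0$. The integral in \eqref{formula}
vanishes on the faces $x_j=0$ and $x_{j+1}=0$, so $d_js_j=d_{j+1}s_j=\id$. On any
other face, \eqref{formula} restricts to the same formula in one dimension less.
This gives $d_ls_j=s_{j-1}d_l$ for $l<j$, and $d_ls_j=s_jd_{l-1}$ for $l>j+1$.

By Lemma~\ref{sum}, the operation $Y\mapsto s^jY$ replaces the positive operators
$e^{Y_j}$, $e^{Y_{j+1}}$ by their sum and keeps the others. Addition of operators
on the intersection of their domains is associative. Hence
$s^js^lY=s^ls^{j+1}Y$ for $l\leq j$. By \eqref{sj} and \eqref{faithful}, this
gives the remaining identity $s_ls_j=s_{j+1}s_l$.
\end{proof}

\begin{dfn}\label{realization}
Let $X$ be a finite simplicial set. We define $C(X_\hbar)$ as the algebra of
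simplicial maps from $X$ to $Q_\bullet^\hbar$:
\[
C(X_\hbar):=\Big\{(a_\sigma)\in\prod_{n\geq0}\,\prod_{\sigma\in X_n}Q_n^\hbar
\;\Big|\;a_{d_j\sigma}=d_ja_\sigma,\ \ a_{s_j\sigma}=s_ja_\sigma\Big\}.
\]
We define $\cC(X)$ in the same way from $\cQ_\bullet$, and call $X_\hbar$ the
{\em quantum realization} of~$X$.
\end{dfn}

A family $(a_\sigma)$ is determined by its values on the non-degenerate
simplices. Thus $C(X_\hbar)$ is a closed $*$-subalgebra of a finite product of
quantum simplices. Both constructions are contravariant functors that turn
pushouts into pullbacks, and $C(X_0)=C(|X|)$.

\section{The deformation preserves the covering lattice and K-theory}

A multipullback can be too small to reflect its pieces, because a compatible
family given on some pieces need not extend to the others
(cf.~\cite[Sect.~3]{HKZ}). We now show that this does not happen here. For an
ordered simplicial complex $L\subseteq\Delta[N]$, the set $|L|\subseteq\Delta^N$
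is closed and invariant, so it has its own Rieffel deformation $C(|L|)_\hbar$.

\begin{lemma}\label{complex}
Restriction to simplices gives isomorphisms $C(|L|)_\hbar\cong C(L_\hbar)$. They
identify the field of {\rm(R2)} with~$\cC(L)$.
\end{lemma}
\begin{proof}
An element of $C(L_\hbar)$ is the same as a family indexed by the non-degenerate
simplices and compatible with the face maps, so the map is well defined. It is
injective by~(R3).

We prove surjectivity by induction on the number of simplices. Let $L'$ be
obtained from $L$ by removing a maximal simplex $\sigma$ of dimension $n$, and
let $a\in C(L_\hbar)$. By the inductive hypothesis and (R1), we may subtract an
element of $C(|L|)_\hbar$ and assume that $a$ vanishes on $L'$. Then all faces of
$a_\sigma$ vanish. Injectivity for $\partial\Delta[n]$ and exactness give
$a_\sigma\in I_n^\hbar$. This algebra is the ideal of $C(|L|)_\hbar$
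corresponding to the open simplex $\sigma$, so $a$ is in the image.

On sections we obtain a $C([0,1])$-linear $*$-homomorphism that is surjective at
each $\hbar$. A partition of unity on $[0,1]$ shows that its image is dense,
hence everything.
\end{proof}

\begin{lemma}\label{attach}
Let $X=X'\cup_{\partial\Delta[n]}\Delta[n]$ be a finite simplicial set. Then
there are exact sequences, compatible with evaluation,
\[
0\to\cI_n\to\cC(X)\to\cC(X')\to0,\qquad
0\to I_n^\hbar\to C(X_\hbar)\to C(X'_\hbar)\to0.
\]
For every finite $X$, the map $\ev_\hbar:\cC(X)\to C(X_\hbar)$ is surjective and
is a KK-equivalence.
\end{lemma}
\begin{proof}
For the pair $(\Delta[n],\partial\Delta[n])$, the second sequence is exact by
Lemma~\ref{complex} and (R1). The first then follows by a partition of unity on
$[0,1]$. The general sequences are pullbacks of these.

Every finite simplicial set is built from the empty one by finitely many such
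attachments. By induction, $\ev_\hbar$ is surjective. By Lemma~\ref{cell} and the
five lemma, it is an isomorphism in K-theory. All the algebras involved are
separable and of type~I, so they satisfy the Universal Coefficient Theorem. A
$*$-homomorphism between such algebras that is invertible in K-theory is a
KK-equivalence~\cite{RS}.
\end{proof}

\begin{lemma}\label{lattice}
For a simplicial subset $A\subseteq X$, the restriction
$C(X_\hbar)\to C(A_\hbar)$ is surjective. Its kernel $I(A)$ determines $A$, and
\[
I(A\cup B)=I(A)\cap I(B),\qquad I(A\cap B)=I(A)+I(B).
\]
\end{lemma}
\begin{proof}
Surjectivity follows from Lemma~\ref{attach}. The first equality and the
inclusion $\supseteq$ in the second are immediate. If $a\in I(A\cap B)$, then
$a|_A$ on $A$ and $0$ on $B$ glue to an element of $C((A\cup B)_\hbar)$. Let
$b\in C(X_\hbar)$ extend it. Then $b\in I(B)$ and $a-b\in I(A)$. Finally, if
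$B\not\subseteq A$, then $I(A\cup B)\neq I(A)$ by Lemma~\ref{attach}, so
$I(A)\neq I(B)$.
\end{proof}

The algebra $\cC(X)$ is a $C([0,1])$-subalgebra of a finite product of continuous
fields. Hence it is a continuous field, and Lemma~\ref{attach} identifies its
fibers. Collecting Lemmas \ref{cell}, \ref{complex}, \ref{attach}
and~\ref{lattice}, we obtain our main result.

\begin{thm}\label{main}
There is a contravariant functor $X\mapsto\cC(X)$ from finite simplicial sets to
unital continuous fields of C*-algebras over $[0,1]$ whose fibers $C(X_\hbar)$
have the following properties.
\begin{enumerate}
\item $C(X_0)=C(|X|)$, naturally in $X$. If $X$ is an ordered simplicial
complex, the field is a strict deformation quantization along a Poisson bracket
of maximal rank on every open simplex.
\item For each $\hbar$, pushouts become pullbacks and inclusions become
surjections. The kernels of the restriction maps form a lattice anti-isomorphic
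to the lattice of simplicial subsets of~$X$.
\item For $\hbar>0$, attaching a simplex of dimension $n\geq2$ gives an
extension by $\Cpct$ if $n$ is even, and by $C_0(\R)\otimes\Cpct$ if $n$ is odd.
Thus $C(X_\hbar)$ is of type~I, and its character space is the $1$-skeleton
of~$|X|$.
\item Every evaluation $\ev_\hbar:\cC(X)\to C(X_\hbar)$ is a KK-equivalence.
\end{enumerate}
\end{thm}

The choice of an order can be avoided. Barycentric subdivision is a functor from
unordered simplicial complexes to simplicial sets, so all simplicial maps between
unordered complexes are quantized as well. In particular, simplicial actions of
finite groups persist.

\begin{cor}\label{toeplitz}
For $\hbar>0$, the extension $0\to\Cpct\to Q_2^\hbar\to C(\partial\Delta^2)\to0$
is essential and its index map is bijective. Hence $Q_2^\hbar\cong\Tplz$.
\end{cor}
\begin{proof}
The operator $f(Y)$ depends only on the canonical pair $Y_1-Y_0$, $Y_2-Y_1$. So
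all representations in \eqref{faithful} are multiples of one representation,
which is therefore faithful. It is irreducible on $I_2^\hbar$, so this ideal is
essential. By Theorem~\ref{main}, $K_0(Q_2^\hbar)\cong\Z$ and $K_1(Q_2^\hbar)=0$.
The six-term sequence now shows that the index map is bijective. Unital
essential extensions of $C(S^1)$ by $\Cpct$ are classified by their
index~\cite{BDF}.
\end{proof}

\section{Gluing data, principal bundles and Dirac operators}

In this section $L\subseteq\Delta[N]$ is an ordered simplicial complex and
$\hbar>0$. We identify the K-theory and K-homology of $C(L_\hbar)$ with those of
$|L|$ by Theorem~\ref{main}(4).

\subsection{Classification up to Morita equivalence}

The order of the vertices orients every triangle of $L$. Only these orientations
matter, and they can be recovered from the algebra. The hypothesis below holds
for all triangulations of closed manifolds of dimension at least two.

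\begin{thm}\label{morita}
Let $L$ and $L'$ be ordered simplicial complexes in which no vertex lies on
exactly two edges, and let $\hbar,\hbar'>0$. The following are equivalent:
\begin{enumerate}
\item $C(L_\hbar)$ and $C(L'_{\hbar'})$ are isomorphic;
\item $C(L_\hbar)$ and $C(L'_{\hbar'})$ are Morita equivalent;
\item there is an isomorphism of the underlying unordered complexes that
preserves the orientation of every triangle.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (3). Raising all coordinates to a power $\lambda>0$ rescales the action by
$\lambda$, and hence the deformation parameter by $\lambda^2$. So we may take
$\hbar=\hbar'$. The diagonal acts trivially on a simplex, so its deformation
depends only on the brackets of differences of the $y_a$. These are determined by
the numbers
\[
\{y_b-y_a,\,y_c-y_a\}=J_{ab}+J_{bc}+J_{ca},
\]
which for distinct $a,b,c$ equal $\pm1$ according to the orientation of
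$(a,b,c)$. Thus the given map induces isomorphisms of the quantum simplices.
They commute with restriction to faces, which proves (1). Clearly (1)
implies~(2).

Before proving that (2) implies (3), we describe some closures in
$\Prim C(L_\hbar)$. By Lemma~\ref{attach}, each irreducible representation that
is not a character belongs to a unique simplex $\sigma$ of dimension $n\geq2$. It
has the same kernel as $a\mapsto a_\sigma(Y)$ for some irreducible ordered
system~$Y$. We claim that {\em the vertices in the closure of this point are
exactly the vertices of~$\sigma$}.

Other vertices are excluded by Lemma~\ref{lattice}. Let $v$ be a vertex of
$\sigma$. If $n$ is even, put $t=e_v$. If $n$ is odd, put $t=e_v-e_w$, where
$w\neq v$ occupies a position of the same parity in $\sigma$. In view of
\eqref{casimir}, the representations $f\mapsto f(Y+\lambda t)$, $\lambda\in\R$,
are all equivalent. By (W2), they converge strongly to $f\mapsto f(v)1$ as
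$\lambda\to\infty$. Hence $|f(v)|\leq\|f(Y)\|$, which proves the claim. In
particular, the closed points of $\Prim C(L_\hbar)$ are exactly the characters.

A Morita equivalence induces a homeomorphism $h$ of the primitive spectra, and so
of the $1$-skeleta. By hypothesis, the vertices are the points of a $1$-skeleton
with no neighborhood homeomorphic to $\R$. So $h$ matches vertices and edges. By
the claim, it matches the vertex sets of higher simplices too. Thus it defines an
isomorphism of unordered complexes.

Let $\sigma$ be a triangle and $\sigma'$ its image. By Corollary~\ref{toeplitz},
the closure of the point belonging to $\sigma$ is the spectrum of the quotient
$C(\sigma_\hbar)$. Hence we obtain a Morita equivalence between
$C(\sigma_\hbar)$ and $C(\sigma'_{\hbar'})$. It matches the ideals $\Cpct$, and
the induced maps in K-theory commute with the index maps. The map on
$K_0(\Cpct)=\Z$ is an order isomorphism, so it is the identity. Complex line
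bundles on a circle are trivial, so the map on $K^1$ of the boundary circles is
multiplication by the degree of $h$. The vertex orders identify both extensions
with that of Corollary~\ref{toeplitz}, whose index map is non-zero. Therefore the
degree is~$1$, which proves~(3).
\end{proof}

By subdividing, we see that every closed smooth manifold of dimension at least
two has infinitely many pairwise non-Morita-equivalent quantizations of this
kind.

\subsection{Quantum principal bundles}

A quantum principal bundle is an action of a compact group $G$ on a unital
C*-algebra $A$ that is free in the sense of~\cite{Ellwood}. This means that
$\delta(A)(A\otimes1)$ spans a dense subspace of $A\otimes C(G)$, where $\delta$
is the coaction. By the Peter--Weyl theorem, the following is sufficient. For
every finite-dimensional unitary representation~$V$,
\begin{equation}\label{free}
1\in\operatorname{span}\{\xi\eta^*\;|\;\xi,\eta\in(A\otimes V)^G\}
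\subseteq(A\otimes\End V)^G.
\end{equation}
This condition also makes $(A\otimes V)^G$ a finitely generated projective
$A^G$-module.

\begin{thm}\label{bundles}
Let $G$ be a compact Lie group and $P\to|L|$ a principal $G$-bundle. Then $C(P)$
has a $G$-equivariant strict deformation quantization $C(P)_\hbar$ on which $G$
acts freely with fixed-point algebra $C(L_\hbar)$. For every $V$, the K-theory
class of $(C(P)_\hbar\otimes V)^G$ is that of the vector bundle $P\times_GV$.
\end{thm}
\begin{proof}
We first lift the action of $\R^{N+1}$ to $P$. Normalize $\sum_jx_j=1$, extend
$P$ to a smooth bundle on a neighborhood of $|L|$ in $\R^{N+1}$, and choose a
connection. For $x\in|L|$, put
\[
\gamma_x(s):=[x_0^s:\ldots:x_N^s],\qquad 0\leq s\leq1,
\]
with $0^s:=0$. This path joins the barycenter of the open simplex containing $x$
to~$x$. For $p\in P_x$, define $t\cdot p$ by parallel transport backwards along
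$\gamma_x$ and then forwards along $\gamma_{t\cdot x}$. This is an action that
commutes with $G$ and is trivial over the vertices.

To prove its continuity, note that $\gamma_{t\cdot x}(s)=(st)\cdot\gamma_x(s)$.
For $\varepsilon>0$, define $T_\varepsilon(t,p)$ by transport backwards along
$\gamma_x|_{[\varepsilon,1]}$, then along
$u\mapsto(u\varepsilon t)\cdot\gamma_x(\varepsilon)$, $0\leq u\leq1$, and then
along $\gamma_{t\cdot x}|_{[\varepsilon,1]}$. These paths depend continuously on
$(t,x)$ in the $C^1$-topology, so $T_\varepsilon$ is continuous. It differs from
$t\cdot p$ by the holonomy around the surface
\[
(s,u)\longmapsto(ust)\cdot\gamma_x(s),\qquad
0\leq s\leq\varepsilon,\quad 0\leq u\leq1.
\]
The reciprocal of each non-zero coordinate of $\gamma_x$ is a sum of
exponentials in $s$, hence convex. So each coordinate has total variation at most
$2$, and the lengths of the paths $\gamma_x$ are bounded. For bounded $t$, the
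$u$-derivative is $O(\varepsilon)$, so the surface has area $O(\varepsilon)$
uniformly in $x$. The curvature is bounded on $|L|$. Therefore
$T_\varepsilon(t,p)\to t\cdot p$ locally uniformly, and the action is continuous.

Let $\cP$ be the field of Rieffel deformations $C(P)_\hbar$. The group $G$ acts
on it continuously by (R1) and (W1). Averaging over $G$ preserves smooth
vectors. Hence $\cP^G=\cC(L)$, and $(C(P)_\hbar\otimes\End V)^G$ is the Rieffel
deformation of the algebra of sections of $\End(P\times_GV)$.

In this deformation, the closure of the span in \eqref{free} is an
$\R^{N+1}$-invariant ideal. Suppose that it is proper. By (R1), it corresponds to
a non-empty closed invariant subset of $|L|$. Such a set contains a vertex $v$, so
the ideal is annihilated by restriction to $P_v$. But restriction is an
equivariant surjection onto the undeformed algebra $C(P_v)\cong C(G)$, for which
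\eqref{free} holds. Since invariant vectors lift by averaging, this is a
contradiction.

Thus \eqref{free} holds in each fiber. By compactness of $[0,1]$, it holds for
$\cP$. The module $(\cP\otimes V)^G$ therefore defines a class in $K_0(\cC(L))$,
and its evaluations at $0$ and $\hbar$ are the two classes in the statement.
\end{proof}

For the Hopf fibration over a triangulated complex projective space of positive
dimension, the associated module is not stably free. So we obtain a
$U(1)$-C*-algebra that is not a crossed product by $\Z$ with its dual action.

\subsection{Spectral triples}

The action \eqref{action} is far from isometric, so the isospectral deformation
of \cite{CL} does not apply. Instead, we choose a metric that the action distorts
only polynomially. We then compensate for the distortion by lowering the order
of the Dirac operator, in the spirit of~\cite{CM}. For $x\in\Delta^N$, put
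\[
u_j(x):=\log\frac{\max_lx_l}{x_j}\in[0,\infty],\qquad w_j:=\frac1{1+u_j},\qquad
\rho(x,x'):=\max_j|w_j(x)-w_j(x')|.
\]
The map $x\mapsto[w_0(x):\ldots:w_N(x)]$ preserves faces, and is a bi-Lipschitz
homeomorphism from $(|L|,\rho)$ onto $|L|$ with the Euclidean metric.

\begin{lemma}\label{growth}
With $T=\max_j|t_j|$, we have
$\rho(t\cdot x,t\cdot x')\leq2(1+2T)^2\rho(x,x')$.
\end{lemma}
\begin{proof}
We have $u_j(t\cdot x)=u_j(x)-t_j-c(x)$, where
\[
c:=\min_l(u_l-t_l)=\min_l\big(\min(u_l,2T)-t_l\big)\in[-T,T].
\]
The second expression shows that $c$ is $(1+2T)^2$-Lipschitz. For $|b|\leq2T$,
the function $1/(1+\max(u_j-b,0))$ is $(1+2T)^2$-Lipschitz in $w_j$ and
$1$-Lipschitz in $b$. Now substitute $b=t_j+c$.
\end{proof}

Let $\cA_0$ be the space of smooth vectors in $C(|L|)$ that are $\rho$-Lipschitz
along with all their derivatives. By Lemma~\ref{growth}, it contains the
convolutions of Lipschitz functions with elements of $C_c^\infty(\R^{N+1})$.
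Hence it is dense in the space of smooth vectors. We write $\cA$ for the dense
$*$-subalgebra of $C(L_\hbar)$ that it generates.

Increasing $N$ by one if necessary, we assume that $d=N+1$ is even. Then $J$ is
invertible. Fix an irreducible ordered system $Y$ on $L^2(\R^{d/2})$. The
annihilation operators $a_1,\ldots,a_{d/2}$ on this space are linear combinations
of the $Y_j$. Let $c_j$ be the contraction operators on $\Lambda\C^{d/2}$, and
consider the Bott--Dirac operator
\[
B:=\sum_j(a_j\otimes c_j^*+a_j^*\otimes c_j)\quad\text{on}\quad
\cF:=L^2(\R^{d/2})\otimes\Lambda\C^{d/2}.
\]
It is odd for the parity grading $\Gamma$ of the exterior algebra. Its square is
the total number operator $\sum_j(a_j^*a_j+c_j^*c_j)$, and its index is~$1$. For
$n\geq1$, let $P_n$ be the spectral projection of $B^2$ for the interval
$[(n-1)^2,n^2)$. The rank of $P_1+\cdots+P_n$ is~$O(n^d)$.

\begin{lemma}\label{blocks}
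Let $r\in\{0,2\}$, and suppose that $|\partial^\beta g(t)|\leq C_\beta(1+|t|)^r$
for all $\beta$. Then, for every $k\geq0$,
\[
\|P_n\,g(Y)P_m\|\leq C'_k\,m^r(1+|n-m|)^{-k},
\]
where $C'_k$ depends on $g$ only through finitely many $C_\beta$.
\end{lemma}
\begin{proof}
Write $g=(1+|t|^2)^{r/2}g_0$ with $g_0\in C_b^\infty(\R^d)$. On the Schwartz
space we have
\begin{equation}\label{comm}
[Y_j,g(Y)]=i\hbar\sum_lJ_{jl}(\partial_lg)(Y),\qquad
(t_jg)(Y)=g(Y)Y_j+\tfrac12[Y_j,g(Y)].
\end{equation}
Hence the $k$-fold commutator of $B^2$ with $g(Y)$ is a finite sum of terms
$g_1(Y)R$, where $g_1\in C_b^\infty(\R^d)$ and $R$ is a monomial in $Y$ of degree
at most $k+r$. Since $\|RP_m\|=O(m^{k+r})$, the $(n,m)$-block of this commutator
has norm $O(m^{k+r})$. Taking $k=0$ settles the case $|n-m|\leq1$. For
$|n-m|\geq2$, the two spectral intervals are at distance at least $m|n-m|/2$. So
each commutator with $B^2$ multiplies the norm of an $(n,m)$-block by at least
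this number.
\end{proof}

\begin{thm}\label{dirac}
Every K-homology class of $C(L_\hbar)$ is represented by a finitely summable
spectral triple over $\cA$. More precisely, let $D$ be a self-adjoint Dirac-type
operator on a closed manifold $M$ of dimension $p$, and let $h:M\to|L|$ be
continuous. Then $h_*[D]$ is represented by a spectral triple over $\cA$ whose
operator has $O(E^{d+3p})$ eigenvalues in $[-E,E]$.
\end{thm}
\begin{proof}
Every K-homology class of a finite complex is a sum of classes $h_*[D]$
\cite{BHS}, so it suffices to prove the second statement. After a homotopy, $h$
is Lipschitz for $\rho$. Let $H$ be the Hilbert space on which $D$ acts. We
represent $C(L_\hbar)$ on $\cF\otimes H$ by letting $f$ act as multiplication by
the operator-valued function $q\mapsto f_{h(q)}(Y)$ on~$M$. Define
\begin{equation}\label{operator}
\cD:=B\otimes1+\sum_{n\geq1}\Gamma P_n\otimes\psi_n(D),\qquad
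\psi_n(\lambda):=\frac{\lambda}{(n^6+\lambda^2)^{1/3}}.
\end{equation}
This is a direct sum of self-adjoint operators on the spaces $P_n\cF\otimes H$.
If $H$ is graded and $D$ is odd, then $\cD$ is odd for the product grading.

{\em Summability.} We have $\cD^2=B^2\otimes1+\sum_nP_n\otimes\psi_n(D)^2$. An
eigenvalue of $\cD$ in $[-E,E]$ requires $n\leq E+1$ and an eigenvalue $\lambda$
of $D$ with $|\psi_n(\lambda)|\leq E$. This forces
$|\lambda|\leq\max(n^3,2E^3)$. Weyl's law for $D$ gives the stated bound.

{\em Commutators.} Let $a$ be the operator representing $f\in\cA_0$. By
\eqref{comm}, $[B\otimes1,a]$ is bounded. The blocks $a_{nm}:=P_naP_m$ are
matrix-valued functions on $M$. We apply Lemma~\ref{blocks} to $f_x$ with $r=0$.
By Lemma~\ref{growth}, we can also apply it to $(f_x-f_{x'})/\rho(x,x')$ with
$r=2$. So the blocks are Lipschitz, and for all~$k$
\begin{equation}\label{decay}
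\|a_{nm}\|+m^{-2}\|[D,a_{nm}]\|\leq C_k(1+|n-m|)^{-k}.
\end{equation}
Both $\psi_1'$ and $\psi_1''$ are square integrable, so the Fourier transform of
$\psi_1'$ is integrable. The inequality
$\|[e^{isD},b]\|\leq|s|\,\|[D,b]\|$ then gives
$\|[\psi_1(D),b]\|\leq C\|[D,b]\|$, with $C$ independent of $D$ and $b$. As
$\psi_n(\lambda)=n\psi_1(\lambda/n^3)$, we obtain
\[
\|[\psi_n(D),a_{nm}]\|\leq Cn^{-2}\|[D,a_{nm}]\|.
\]
Treating $n$ as a real variable, we also have
$|\partial_n\psi_n(\lambda)|=2n^5|\lambda|(n^6+\lambda^2)^{-4/3}\leq2$. Therefore
\[
\|\psi_n(D)a_{nm}-a_{nm}\psi_m(D)\|
\leq Cn^{-2}\|[D,a_{nm}]\|+2|n-m|\,\|a_{nm}\|.
\]
Since $m/n\leq1+|n-m|$, it follows from \eqref{decay} that the right-hand side
is $O((1+|n-m|)^{-2})$. By the Schur test, $[\cD,a]$ is bounded as a form on the
algebraic direct sum of the spaces $P_n\cF\otimes\operatorname{dom}D$. This sum
is a core for $\cD$. Hence $a$ preserves the domain of $\cD$, and $[\cD,a]$ is
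bounded. The same follows for all elements of~$\cA$.

{\em The K-homology class.} Let $f$ act on the Hilbert $C(|L|)$-module
$C(|L|,\cF)$ by $x\mapsto f_x(Y)$. By (W2) and \eqref{comm}, the operator $B$
defines a class $\beta\in KK(C(L_\hbar),C(|L|))$. Replacing $Y$ by
$\sqrt{\hbar'/\hbar}\,Y$, $0\leq\hbar'\leq\hbar$, and keeping $B$ fixed gives a
homotopy of cycles for $\cC(L)$. At $\hbar'=0$, the function $f$ acts by the
scalar $f(x)$. Since $B$ has index $1$, we get $\ev_\hbar^*\beta=[\ev_0]$. Thus
$\beta$ is the equivalence of Theorem~\ref{main}(4).

It remains to show that $\cD$ represents the Kasparov product of $\beta$ and
$h_*[D]$. Put $F_T:=T(1+T^2)^{-1/2}$. We check the connection and positivity
conditions of Connes and Skandalis~\cite[Appendix]{CS}. If $B^2\xi=b\xi$, then
\[
F_{\cD}(\xi\otimes\eta)=B\xi\otimes R\eta+\Gamma\xi\otimes\psi_n(D)R\eta,
\qquad R:=(1+b+\psi_n(D)^2)^{-1/2},
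\]
for the appropriate $n$. The operators $R$ and $\psi_n(D)R-F_D$ are compact, and
such vectors $\xi$ generate the module. So $F_\cD$ is an $F_D$-connection.
Finally, the anticommutator of $F_B\otimes1$ and $F_\cD$ equals
$2B^2(1+B^2)^{-1/2}(1+\cD^2)^{-1/2}$, which is positive.
\end{proof}

When $M=|L|$ is a closed spin$^c$ manifold, \eqref{operator} is a Dirac operator
on the quantized manifold. It represents the fundamental class, so its index
pairing with K-theory is the classical one. Our bound on the summability degree
exceeds $\dim M$, and we do not know whether $\dim M$ can be attained.

\section{Other quantum cell complexes}

\subsection{Quantum spheres and projective spaces}

Small simplicial sets recover familiar algebras. The quotient
$\Delta[2]/\partial\Delta[2]$ gives the unitization of $\Cpct$, which is the
standard Podle\'s sphere. By Corollary~\ref{toeplitz}, two triangles glued along
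their boundaries give the generic Podle\'s sphere
$\Tplz\times_{C(S^1)}\Tplz$. Now take one vertex, one loop $e$, and two triangles
with faces $(e,*,*)$ and $(*,e,*)$, where $*$ is the degenerate edge. The
triangles give essential extensions of $C(S^1)$ by $\Cpct$ with indices $1$
and~$-1$. Their pullback is the mirror quantum sphere \cite{HMS}, i.e., the
Toeplitz projective line of~\cite{HKZ}. Theorem~\ref{morita} is the general form
of the difference between the last two spheres.

The polydiscs that cover $\mathbb{P}^N(\C)$ in \cite{HKZ} are semialgebraic, so
they are subcomplexes of some triangulation. By Theorem~\ref{main}(2), the free
lattice they generate is preserved by the corresponding deformation. For
$N\geq2$, this deformation differs from the Toeplitz projective space, since the
character space of the latter contains an $N$-torus. For $N\geq1$, it also
differs from the Vaksman--Soibelman projective space, which has a single
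character \cite[Sect.~4.1]{HKZ}.

\subsection{Noncommutative CW-complexes}

In the complexes of Eilers, Loring and Pedersen \cite{ELP}, the cells are
classical balls with matrix coefficients. The noncommutative simplicial complexes
of Cuntz \cite{Cuntz} are universal algebras obtained by dropping the
commutativity of barycentric coordinates. In neither construction are the cells
quantized along a Poisson bracket.

The framework closest to ours is that of \cite{DHMZ}. There, cofibrations are
dual to surjections, and weak equivalences are dual to unital $*$-homomorphisms
invertible in K-theory. By Theorem~\ref{main}, quantum realization preserves
pushouts, takes inclusions to cofibrations, and takes weak homotopy equivalences
to weak equivalences. Moreover, the maps
\[
C(|X|)\longleftarrow\cC(X)\longrightarrow C(X_\hbar)
\]
make $X_\hbar$ naturally isomorphic to the classical space $|X|$ in the homotopy
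category of~\cite{DHMZ}.

\subsection{Deformations by abelian symmetries}

Toric varieties have been deformed by means of their torus actions, both
algebraically \cite{CLS} and through groupoids~\cite{Cadet}. The action
\eqref{action} is that of the positive real part of the torus on the non-negative
part of a projective space. Its usefulness comes from the fact that every
polyhedron is an invariant subset of some simplex, so no symmetry of the given
space is needed. In exchange, the Poisson bracket on a triangulated manifold is
only piecewise smooth.

The invariance of K-theory under Rieffel's deformation is known in general
\cite{RieffelK,Sangha}. Through Lemma~\ref{complex}, it gives another way to
compute the K-groups for simplicial complexes. General simplicial sets, and maps
that collapse simplices, need the quantum degeneracies of
Lemma~\ref{degeneracy}.

\end{document}
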